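\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,width=6.05in,height=8.35in,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}

\title[A short proof of a Liouville-type theorem]
{A short proof of the Liouville-type theorem for coupled-drift
Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L.~Wang's theorem on the entire solvability of
\[
        \det D^2u=\exp\{-a\cdot Du+b\cdot x-c_0\},
        \quad D^2u>0.
\]
Its main assertion is that there is no entire solution if \(a\neq0\) and
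\(a\cdot b\le0\).  We obtain this by differentiating the equation once and
examining a minimum point of
\[
        u+\lambda\int_0^{a\cdot Du}s^{2n}e^s\,\mathrm{d}s.
\]
The same computation covers negative and null coupling in all dimensions.  It
needs no cutoff, no a priori estimate and no passage to a limit.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns smooth entire solutions of the Monge--Amp\`ere equation
\begin{equation}\label{eq:main}
        \det D^2u=\exp\{-a\cdot Du+b\cdot x-c_0\},
        \quad D^2u>0,
        \quad x\in\R^n,
\end{equation}
with constant data \(a,b\in\R^n\) and \(c_0\in\R\).  The gradient graph of a
solution is a spacelike Lagrangian translating soliton in pseudo-Euclidean
space; see \cite{HuangXu}.

Without the drift terms, the solutions are described by the theorem of
J\"orgens \cite{Jorgens}, Calabi \cite{Calabi} and Pogorelov \cite{Pogorelov}:
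\emph{if \(u\in C^\infty(\R^n)\) has positive definite Hessian and
\(\det D^2u\) is constant, then \(u\) is a quadratic polynomial.}  Li and Xu
\cite{LiXu} reached the same conclusion for \eqref{eq:main} with \(b=0\), which
rules out solutions when \(b=0\) and \(a\neq0\).  Their proof rests on a
differential inequality for the squared gradient of \(\log\det D^2u\) in the
Hessian metric, combined with a blow-down argument when \(n\ge5\).

For the following developments we rely on the account and references in
\cite[Section~1]{Wang}.  Xu and Zhu determined the one-dimensional solutions
(2015) and shortened the proof of the Li--Xu theorem (2016).  Wu and Xu (2021)
excluded solutions for \(a\cdot b<0\).  Song, Wu and Xu (2026) excluded them for
\(n=2\) and nonzero orthogonal vectors \(a,b\).  Wang then settled the null case
\(a\cdot b=0\) in all dimensions and arrived at the following classification.

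\begin{thm}[{\cite[Theorem~1.1]{Wang}}]\label{thm:main}
For any \(n\ge1\), \(a,b\in\R^n\) and \(c_0\in\R\), the set of solutions
\(u\in C^\infty(\R^n)\) of \eqref{eq:main}
\begin{enumerate}
\item[\textnormal{(i)}]
consists of quadratic polynomials when \(a=b=0\);
\item[\textnormal{(ii)}]
is empty when \(a\neq0\) and \(a\cdot b\le0\);
\item[\textnormal{(iii)}]
contains a non-quadratic function when \(a\cdot b>0\), and also when \(a=0\)
and \(b\neq0\).
\end{enumerate}
\end{thm}

Part (i) is exactly the classical theorem stated above, and we quote it, as
does \cite{Wang}.  Part (iii) is a matter of writing down an example.  The
substance of the theorem is part (ii).  We prove (ii) and (iii) using only
calculus.  The results of \cite{Wang} on periodic media are not discussed here.

Put \(w=a\cdot Du\) and \(P=a^\top D^2u\,a\).  The proof of (ii) in \cite{Wang}
has several stages.  A maximum principle with a cutoff on large sublevel sets
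of \(u\) disposes of \(a\cdot b<0\), and bounds the oscillation of \(w\) when
\(a\cdot b=0\).  In the latter case the equation is differentiated twice, the
resulting third-order terms are estimated in an adapted frame, and a second
maximum principle is applied to \(-P^{-\theta}-\varepsilon u\) as
\(\varepsilon\to0\).  Dimension one is treated separately.

We replace all of these stages by one application of the second derivative
test, to the function \(u+\lambda\Phi(w)\) with \(\Phi'(t)=t^{2n}e^t\).  The
factor \(e^t\) cancels the drift, and the factor \(t^{2n}\) outweighs the
dimensional constant in the linearized equation.  Since \(\Phi\) is bounded
below, a minimum is attained whatever the behavior of \(w\) at infinity.

The closest earlier argument is the proof of the Wu--Xu theorem presented in
\cite[Proposition~2.2]{Wang}.  It also uses a test function built from \(u\)
and \(w\), and contracts the critical point equation with \(a\).  The
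identities \eqref{eq:identities} below likewise appear in
\cite[Section~2]{Wang} for \(h=b\cdot x-c_0\).  Our contribution is the choice
of \(\Phi\), which makes this first-order method reach the null case.

In Section~\ref{sec:proof} we first prove nonexistence, then give the example,
and finally deduce Theorem~\ref{thm:main}.

\section{The constant-medium equation}\label{sec:proof}

Subscripts on functions denote partial derivatives, \((u^{ij})=(D^2u)^{-1}\),
and repeated indices are summed.  The spatial term \(b\cdot x-c_0\) enters the
nonexistence proof only through the sign of its derivative along \(a\), so we
allow a general function in its place.

\begin{prop}\label{prop:nonexistence}
Let \(n\ge1\) and \(a\in\R^n\setminus\{0\}\), and let \(h\in C^1(\R^n)\) satisfy
\(a\cdot Dh\le0\).  Then there is no \(u\in C^3(\R^n)\) with
\begin{equation}\label{eq:general}
        \det D^2u=\exp\{-a\cdot Du+h(x)\},
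        \quad D^2u>0
        \quad\text{in }\R^n.
\end{equation}
\end{prop}

\begin{proof}
Let \(u\) be such a function.  Subtracting an affine function from \(u\)
changes \(h\) only by a constant, so we may take \(u(0)=0\) and \(Du(0)=0\).
Then \(u>0\) away from the origin, and convexity gives
\(u(x)\ge|x|\min_{|y|=1}u(y)\) for \(|x|\ge1\).  Thus \(u(x)\to+\infty\) as
\(|x|\to\infty\).

Let \(w=a\cdot Du\) and \(P=a^\top D^2u\,a>0\).  Since \(Dw=D^2u\,a\), we have
\begin{equation}\label{eq:identities}
        a\cdot Dw=u^{ij}w_iw_j=P,
        \qquad
        u^{ij}w_{ij}=-P+a\cdot Dh\le-P.
\end{equation}
The second identity is the derivative of \(\log\det D^2u=-w+h\) along \(a\).

Define
\[
        \Phi(t)=\int_0^t s^{2n}e^s\,\mathrm{d}s,
        \quad t\in\R.
\]
This function is increasing, has the same sign as \(t\), and satisfies
\begin{equation}\label{eq:Phi}
        \Phi\ge-(2n)!,
        \qquad
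        \Phi''(t)-\Phi'(t)=\frac{2n}{t}\,\Phi'(t)
        \quad(t\neq0).
\end{equation}
From \(w(0)=0\) and \(a\cdot Dw>0\) we get \(w(-a)<0\).  Hence we can fix
\(\lambda>0\) so large that
\[
        F=u+\lambda\Phi(w)
\]
is negative at \(x=-a\).  Since \(F\ge u-\lambda(2n)!\) tends to \(+\infty\) at
infinity, \(F\) attains a negative minimum at some point \(x_0\).  As
\(u\ge0\), necessarily \(w(x_0)<0\).

At \(x_0\), the condition \(a\cdot DF=0\) reads
\begin{equation}\label{eq:critical}
        \lambda\Phi'(w)P=-w.
\end{equation}
Also \(D^2F\ge0\) there.  Using \eqref{eq:identities}, \eqref{eq:Phi} and
\eqref{eq:critical} in turn, we find at \(x_0\) that
\begin{align*}
        0\le u^{ij}F_{ij}
        &=n+\lambda\Phi'(w)\,u^{ij}w_{ij}+\lambda\Phi''(w)\,u^{ij}w_iw_j\\
        &\le n+\lambda\bigl(\Phi''(w)-\Phi'(w)\bigr)P\\
        &=n+\frac{2n}{w}\,\lambda\Phi'(w)P\\
        &=-n,
\end{align*}
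which is absurd.
\end{proof}

\begin{rem}
The computation itself dictates \(\Phi\).  For any \(\Phi\) with \(\Phi'>0\) on
\((-\infty,0)\), the same steps give
\[
        0\le n+w-w\,\frac{\Phi''(w)}{\Phi'(w)}
\]
at a minimum point where \(w<0\).  The right-hand side is the constant \(n-m\)
when \(\Phi'(t)=|t|^me^t\).  Any \(m>n\) will do, and we took \(m=2n\) to avoid
absolute values.  The exponential, which comes from the gradient drift, is
what keeps \(\Phi\) bounded below.  For the equation \(\det D^2u=1\) this factor
is absent and \(F\) need not have a minimum, in agreement with the existence of
quadratic solutions.
\end{rem}

We turn to the solvable cases.  As in \cite[Remark~3]{LiXu} and
\cite[Section~2]{Wang}, we add a function of one variable to a quadratic form.
A single formula serves for both cases.

\begin{prop}\label{prop:example}
If \(a\cdot b>0\), or if \(a=0\) and \(b\neq0\), then \eqref{eq:main} has a
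solution \(u\in C^\infty(\R^n)\) with nonconstant Hessian.
\end{prop}

\begin{proof}
Choose orthonormal coordinates with the first axis along \(a\), or along \(b\)
if \(a=0\).  Then \(a=(a_1,0,\dots,0)\) and \(b_1\neq0\).  Set
\(\sigma=a\cdot b\ge0\) and \(K=e^{-c_0}/b_1^2\), and take
\(\varphi\in C^\infty(\R)\) with
\[
        \varphi'(t)=\int_{-\infty}^t\frac{Ke^s}{1+\sigma Ke^s}\,\mathrm{d}s.
\]
Then \(\varphi''>0\) and \(e^{\sigma\varphi'(t)}=1+\sigma Ke^t\), so that
\(e^{\sigma\varphi'(t)}\varphi''(t)=Ke^t\).  Let
\[
        u(x)=\varphi(b\cdot x)+\frac12\sum_{i=2}^nx_i^2.
\]
The linear map \(Sx=(b\cdot x,x_2,\dots,x_n)\) has determinant \(b_1\), and
\[
        D^2u=S^\top\diag\bigl(\varphi''(b\cdot x),1,\dots,1\bigr)S>0,
        \qquad
        a\cdot Du=\sigma\varphi'(b\cdot x).
\]
Therefore
\[
        e^{a\cdot Du}\det D^2u
        =b_1^2Ke^{b\cdot x}
        =e^{b\cdot x-c_0},
\]
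which is \eqref{eq:main}.  Finally, \(u_{11}=b_1^2\varphi''(b\cdot x)\) is
positive and tends to zero as \(b\cdot x\to-\infty\), so it is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When \(a=b=0\), the determinant in \eqref{eq:main} is constant, and (i) is the
J\"orgens--Calabi--Pogorelov theorem.  For (ii), apply
Proposition~\ref{prop:nonexistence} with \(h(x)=b\cdot x-c_0\), for which
\(a\cdot Dh=a\cdot b\le0\).  Part (iii) is Proposition~\ref{prop:example}.
\end{proof}

\end{document}
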